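# A short proof of Novikov's convergence theorem in polarization tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov proved that a small symmetric matrix field on $\mathbb R^3$ can be recovered, by an explicit iteration, from one entry of its polarization ray transform on six families of rays. We give a short, self-contained proof. The nonlinear terms are estimated by the Cauchy–Schwarz inequality and Plancherel's theorem, in place of singular integral estimates in weighted Hölder spaces. The constants are uniform in the support of the cutoff function, as in the original theorem, and the hypotheses on the cutoff are weaker.

## 1. The theorem

### Data and algorithm

Let $\omega$ range over the six unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$, in $\mathbb R^3$. Let $\mathbb S^1_\omega$ be the circle of unit vectors orthogonal to $\omega$, and let $X_\theta$ be the plane through the origin orthogonal to $\theta$. Put
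$$\Lambda=\{(y,\theta,\omega):\ \theta\in\mathbb S^1_\omega,\ y\in X_\theta\}.$$
Write $\theta^\perp=\omega\times\theta$, and let $E$ be the $3\times2$ matrix with columns $\omega,\theta^\perp$.

For a continuous, compactly supported $f:\mathbb R^3\to\mathbb C^{3\times3}$, solve
$$\mu'(s)=E^Tf(y+s\theta)E\,\mu(s),\qquad \mu(-\infty)=\mathrm{Id},\tag{1}$$
and set $S[f](y,\theta,\omega)=\mu(+\infty)$. The data are the values of the entry $S_{11}[f]$ on $\Lambda$. Their linearization at $f=0$ is
$$Jf(y,\theta,\omega)=\int_{\mathbb R}\omega^Tf(y+s\theta)\,\omega\,ds.$$

For a function $g$ on $\Lambda$, put $g_\omega(s,z,\theta)=g(s\theta^\perp+z\omega,\theta,\omega)$. Radon inversion in the planes orthogonal to $\omega$ is the operator
$$I_\omega^{-1}g(x)=\frac1{4\pi}\int_{\mathbb S^1_\omega}(\partial_sHg_\omega)(x\cdot\theta^\perp,\,x\cdot\omega,\,\theta)\,d\theta,$$
where $H$ is the Hilbert transform in $s$, with kernel $\mathrm{p.v.}\,1/(\pi s)$. Define $J^{-1}g$ to be the symmetric matrix field $v$ with
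$$v_{ii}=I^{-1}_{e_i}g,\qquad v_{ij}=I^{-1}_{(e_i+e_j)/\sqrt2}\,g-\tfrac12(v_{ii}+v_{jj})\quad(i\ne j).\tag{2}$$
Here $g$ need not lie in the range of $J$. Given a scalar cutoff $\chi$, Novikov's iteration is
$$f^0=0,\qquad f^{n+1}=\chi\Big(f^n+J^{-1}\big(S_{11}[f]-S_{11}[f^n]\big)\Big).\tag{3}$$

### Statement

Fix $\sigma>3$ and put $w(p)=(1+|p|)^{-\sigma}$, an integrable function on $\mathbb R^3$. Let $A=\hat L^{\infty,\sigma}(\mathbb R^3)$ be the space of scalar or matrix functions
$$u(x)=\int_{\mathbb R^3}e^{-ip\cdot x}\,\hat u(p)\,dp\qquad\text{with}\qquad \|u\|:=\operatorname*{ess\,sup}_p\frac{|\hat u(p)|}{w(p)}<\infty.$$
Such functions are bounded and continuous. For matrices, $|\cdot|$ denotes the Hilbert–Schmidt norm.

**Theorem.** *Let $C=C(\sigma)$ be the constant defined in Section 2. For $\rho>0$ put*
$$b=72\,C^3\rho^2,\qquad \varepsilon_0=\min\Big\{\frac1{4C^2\rho},\ \frac1{2b}\Big\}.$$
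*Let $\chi\in A$ be scalar and compactly supported, with $\|\chi\|\le\rho$. Let $f\in A$ be a symmetric $3\times3$ matrix field with $\chi f=f$ and $\|f\|\le\varepsilon\le\varepsilon_0$. Then the iterates (3) are well defined and*
$$\|f-f^n\|\le C\rho\,b^n\varepsilon^{n+1}\qquad(n\ge1).$$
*In particular $f^n\to f$ in $A$, so $S_{11}[f]$ on $\Lambda$ determines $f$ uniquely among such fields.*

### Previous results

The result we reprove is Theorem 3.1 of Novikov [5]. It assumes that $f\in A$ is symmetric and vanishes for $|x|\ge r_0$. The cutoff $\chi$ is nonnegative, radially nonincreasing and at least $\sigma$ times continuously differentiable. It equals $1$ for $|x|\le r_0$ and $0$ for $|x|\ge r_1$. It also satisfies $\|\chi\|_{\hat C^{1+\alpha,\sigma}}\le\rho$ for some $0<\alpha<1$. This last norm is the largest of the suprema, weighted by $1/w$, of $\hat\chi$, its first derivatives, and their local $\alpha$-Hölder quotients. The conclusion is convergence with an error bound of the form $a\,b^{n-1}\varepsilon^{n+1}$, where the constants and the smallness threshold depend only on $(\alpha,\sigma,\rho)$.

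Our theorem contains this one. Novikov's hypotheses give $\chi f=f$ and $\|\chi\|\le\rho$ directly. He measures a matrix by its largest entry, and $|M|_{\max}\le|M|\le3|M|_{\max}$. Applying our theorem with $3\varepsilon$ in place of $\varepsilon$ gives his statement, with threshold $\varepsilon_0/3$ and error bound $9C\rho b\,(3b)^{n-1}\varepsilon^{n+1}$.

The linearized reconstruction is due to Sharafutdinov [8, §5.1]. Other uniqueness results for the nonlinear problem are due to Novikov and Sharafutdinov [6], Holman [2], and Paternain, Salo, Uhlmann and Zhou [7]. These use the full matrix data on overdetermined families of geodesics, and they do not treat (3). An analogous iteration for neutron tomography is studied numerically in [1], and [4] surveys the field. The only earlier proof of the convergence theorem known to me is the one in [5].

### What is new

The proof in [5] works in the auxiliary spaces $\hat C^{\alpha,\sigma}$ and $\hat C^{1+\alpha,\sigma}$. Its key Lemma 4.3 treats integration along a half-line as the singular multiplier $i/(p\cdot\theta+i0)$. It estimates a delta term, a principal value term and a tail, both for the resulting function and for its derivatives. The first iterate and the later iterates are then treated in separate propositions, the second using auxiliary transport equations and a recursion for differences.

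We replace this analysis by one observation. Every iterate is a product $\chi u$, so the integrand of each term in the series solution of (1) is a product of translates of $\chi$ times a product of translates of $E^TuE$. Cauchy–Schwarz in the translation parameters separates the two products and removes the time ordering, which was the source of the singular multiplier. Plancherel's theorem bounds each product. A single Lipschitz estimate then handles all the iterates.

As a by-product, the parameter $\alpha$ and the bounds on derivatives of $\hat\chi$ disappear from the theorem.

The series expansion, the Fourier form of $J^{-1}$, the algebra property of $A$ and the contraction scheme all occur in [5]. They are proved again below. Splitting a perturbation into two factors that are square integrable in time is an idea from Kato's theory of smooth perturbations [3], although no result of that theory is used.

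## 2. An estimate for ordered integrals

We always choose a Borel representative of $\hat u$ satisfying $|\hat u|\le\|u\|w$ everywhere, and we take the continuous one when it exists. For compactly supported $u$ this is $\hat u(p)=(2\pi)^{-3}\int e^{ip\cdot x}u(x)\,dx$.

Fix a unit vector $\theta$. At least one of $|q|$ and $|p-q|$ is at least $|p|/2$, so
$$w(p-q)\,w(q)\le2^\sigma w(p)\big(w(q)+w(p-q)\big).$$
Write $q=\lambda\theta+\xi$ with $\xi\in X_\theta$, and integrate in $\xi$:
$$k_p(\lambda):=\int_{X_\theta}w(p-\lambda\theta-\xi)\,w(\lambda\theta+\xi)\,d\xi\ \le\ 2^\sigma w(p)\big(h(\lambda)+h(p\cdot\theta-\lambda)\big).$$
Here $h(\lambda)=\int_{X_\theta}w(\lambda\theta+\xi)\,d\xi$ does not depend on $\theta$. It is bounded and integrable because $\sigma>3$, so it is also square integrable. With
$$C=2^{\sigma+1}\max\big\{\|h\|_{L^1},\ \sqrt{2\pi}\,\|h\|_{L^2}\big\}$$
we obtain
$$(w*w)(p)=\|k_p\|_{L^1}\le Cw(p),\qquad \sqrt{2\pi}\,\|k_p\|_{L^2}\le Cw(p).\tag{4}$$
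Since $\widehat{uv}=\hat u*\hat v$, the first inequality gives
$$\|uv\|\le C\|u\|\,\|v\|.\tag{5}$$
Translations preserve $\|\cdot\|$, so (5) bounds products of translates uniformly in the translation parameters. The second inequality in (4) bounds them in $L^2$.

**Lemma 1.** *Let $u_0,\dots,u_m\in A$ be scalars, or square matrices of one size. For $t\in\mathbb R^m$ put*
$$P_t(x)=u_0(x)\,u_1(x+t_1\theta)\cdots u_m(x+t_m\theta).$$
*Then, for every $p\in\mathbb R^3$,*
$$\Big(\int_{\mathbb R^m}|\hat P_t(p)|^2\,dt\Big)^{1/2}\le C^m\,w(p)\prod_{j=0}^m\|u_j\|.$$

*Proof.* We may assume that all $\|u_j\|=1$. For $m=0$ the claim is $|\hat u_0|\le w$. For $m\ge1$, write $t=(t',t_m)$ and $P_t(x)=V_{t'}(x)\,u_m(x+t_m\theta)$. The last factor has Fourier transform $e^{-it_m q\cdot\theta}\hat u_m(q)$. Hence, for fixed $p$,
$$\hat P_t(p)=\int_{\mathbb R}e^{-it_m\lambda}\,\Phi(t',\lambda)\,d\lambda,\qquad \Phi(t',\lambda)=\int_{X_\theta}\hat V_{t'}(p-\lambda\theta-\xi)\,\hat u_m(\lambda\theta+\xi)\,d\xi.$$
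These integrals converge absolutely by (5). Minkowski's integral inequality and the induction hypothesis give
$$\|\Phi(\cdot,\lambda)\|_{L^2(\mathbb R^{m-1})}\le C^{m-1}k_p(\lambda).$$
By Plancherel's theorem in the variable $t_m$, and then (4),
$$\|\hat P_t(p)\|_{L^2(dt)}=\sqrt{2\pi}\,\|\Phi\|_{L^2(\mathbb R^m)}\le C^{m-1}\sqrt{2\pi}\,\|k_p\|_{L^2}\le C^mw(p).\qquad\square$$

From now on, $\chi$ is as in the theorem. For $m\ge1$ and $2\times2$ matrix fields $G_0,\dots,G_m\in A$, define
$$W_m[G_0,\dots,G_m](x)=\int_{0>t_1>\dots>t_m}(\chi G_0)(x)\,(\chi G_1)(x+t_1\theta)\cdots(\chi G_m)(x+t_m\theta)\,dt.$$
The integrand is continuous and compactly supported in $(x,t)$.

**Lemma 2.** *For every $p\in\mathbb R^3$,*
$$|\hat W_m[G_0,\dots,G_m](p)|\le C^{2m+1}\rho^{m+1}\,w(p)\prod_{j=0}^m\|G_j\|.$$

*Proof.* Since $\chi$ is scalar, the integrand equals $P_t(x)Q_t(x)$, where $P_t$ and $Q_t$ are the products of Lemma 1 formed from $\chi,\dots,\chi$ and from $G_0,\dots,G_m$. Take the Fourier transform in $x$, take absolute values, and enlarge the domain of $t$ to $\mathbb R^m$. Cauchy–Schwarz in $t$ and Lemma 1 give
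$$\begin{aligned}
|\hat W_m(p)|&\le\int_{\mathbb R^3}\int_{\mathbb R^m}|\hat P_t(p-q)|\,|\hat Q_t(q)|\,dt\,dq\\
&\le C^{2m}\rho^{m+1}\,(w*w)(p)\prod_{j=0}^m\|G_j\|.
\end{aligned}$$
Now apply (4). $\square$

## 3. The linear inversion

For a continuous, compactly supported function $g$ on $\Lambda$, and $p\in X_\theta$, put
$$\tilde g(p,\theta,\omega)=(2\pi)^{-3}\int_{X_\theta}e^{ip\cdot y}g(y,\theta,\omega)\,dy,\qquad \|g\|_\Lambda=\sup_{(p,\theta,\omega)\in\Lambda}\frac{|\tilde g(p,\theta,\omega)|}{w(p)}.$$
The normalization matches the Fourier slice identity. For continuous, compactly supported $U$, Fubini's theorem gives
$$(2\pi)^{-3}\int_{X_\theta}e^{ip\cdot y}\int_{\mathbb R}U(y+s\theta)\,ds\,dy=\hat U(p)\qquad(p\in X_\theta).\tag{6}$$

**Lemma 3.** *If $\|g\|_\Lambda<\infty$, then $J^{-1}g\in A$ and $\|J^{-1}g\|\le6\|g\|_\Lambda$. If $v\in A$ is symmetric and compactly supported, then $\|Jv\|_\Lambda\le\|v\|$ and $J^{-1}Jv=v$.*

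*Proof.* Write $p=\tau\theta^\perp+\zeta\omega$. Fourier inversion on $X_\theta$ gives
$$g_\omega(s,z,\theta)=2\pi\iint e^{-i(s\tau+z\zeta)}\,\tilde g(p,\theta,\omega)\,d\tau\,d\zeta.$$
The operator $\partial_sH$ has Fourier multiplier $|\tau|$, so
$$I_\omega^{-1}g(x)=\frac12\int_{\mathbb S^1_\omega}\iint e^{-ip\cdot x}\,\tilde g(p,\theta,\omega)\,|\tau|\,d\tau\,d\zeta\,d\theta.$$
This converges absolutely because $\sigma>3$.

The cylindrical coordinates $(\tau,\zeta,\theta)\mapsto p$ have Jacobian $|\tau|$ and cover $\mathbb R^3\setminus\mathbb R\omega$ twice. The two preimages of $p$ have $\theta=\pm\theta_p$, where $\theta_p=\omega\times p/|\omega\times p|$. Therefore, for almost every $p$,
$$\widehat{I_\omega^{-1}g}(p)=\tfrac12\big(\tilde g(p,\theta_p,\omega)+\tilde g(p,-\theta_p,\omega)\big).\tag{7}$$
Thus $\|I^{-1}_\omega g\|\le\|g\|_\Lambda$, and (2) gives $\|J^{-1}g\|\le\sqrt{3+6\cdot2^2}\,\|g\|_\Lambda\le6\|g\|_\Lambda$.

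If $g=Jv$, then $\tilde g(p,\theta,\omega)=\omega^T\hat v(p)\omega$ by (6). Hence $\|g\|_\Lambda\le\|v\|$, and $I_\omega^{-1}g=\omega^Tv\,\omega$ by (7). Since $v$ is symmetric, (2) returns $v$. $\square$

## 4. Proof of the theorem

For a $3\times3$ matrix field $u\in A$, define the nonlinear remainder
$$R(u)=S_{11}[\chi u]-1-J(\chi u).$$
It is continuous and compactly supported on $\Lambda$.

**Lemma 4.** *If $\|u\|,\|v\|\le r\le1/(2C^2\rho)$, then*
$$\|R(u)-R(v)\|_\Lambda\le6\,C^3\rho^2\,r\,\|u-v\|.$$

*Proof.* Fix $\theta,\omega$, and put $G=E^TuE$ and $K=E^TvE$. The columns of $E$ are orthonormal, so $\|G\|,\|K\|\le r$ and $\|G-K\|\le\|u-v\|$. Picard iteration of (1) gives
$$S[\chi u](y,\theta,\omega)=\mathrm{Id}+\sum_{m\ge0}\ \int_{s_0>\dots>s_m}(\chi G)(y+s_0\theta)\cdots(\chi G)(y+s_m\theta)\,ds_0\cdots ds_m.$$
If $\chi$ is supported in $|x|\le L$, the term with index $m$ vanishes for $|y|>L$ and is bounded by $(2L\sup|\chi G|)^{m+1}/(m+1)!$. We may therefore take the Fourier transform in $y$ term by term.

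The $(1,1)$ entry of the term $m=0$ is $J(\chi u)$. For $m\ge1$, the substitution $s_j=s_0+t_j$ turns the term into $\int_{\mathbb R}W_m[G,\dots,G](y+s_0\theta)\,ds_0$. By (6),
$$\widetilde{R(u)}(p,\theta,\omega)=\sum_{m\ge1}\big(\hat W_m[G,\dots,G](p)\big)_{11},$$
and likewise for $v$ and $K$.

By multilinearity, $W_m[G,\dots,G]-W_m[K,\dots,K]$ is a sum of $m+1$ terms of the form $W_m[K,\dots,K,G-K,G,\dots,G]$. Put $\kappa=C^2\rho r\le\frac12$. Lemma 2 gives
$$\|R(u)-R(v)\|_\Lambda\le C\rho\,\|u-v\|\sum_{m\ge1}(m+1)\kappa^m\le6\,C\rho\,\kappa\,\|u-v\|,$$
since $\sum_{m\ge1}(m+1)2^{1-m}=6$. $\square$

*Proof of the theorem.* We show by induction that $f^n=\chi u^n$ for some symmetric $u^n\in A$ with
$$\|u^n-f\|\le(b\varepsilon)^n\varepsilon.\tag{8}$$
For $n=0$, take $u^0=0$.

Suppose (8) holds for $n$. Since $b\varepsilon\le\frac12$, both $\|f\|$ and $\|u^n\|$ are at most $2\varepsilon\le1/(2C^2\rho)$. Since $f=\chi f$ and $f^n=\chi u^n$,
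$$S_{11}[f]-S_{11}[f^n]=J(f-f^n)+R(f)-R(u^n).$$
By Lemmas 3 and 4, the right side has finite norm $\|\cdot\|_\Lambda$. So (3) is well defined, and $f^{n+1}=\chi u^{n+1}$ with
$$u^{n+1}:=f^n+J^{-1}\big(S_{11}[f]-S_{11}[f^n]\big)=f+J^{-1}\big(R(f)-R(u^n)\big).$$
This field is symmetric. The same two lemmas, with $r=2\varepsilon$, give
$$\|u^{n+1}-f\|\le6\cdot6C^3\rho^2\cdot2\varepsilon\,\|u^n-f\|=b\varepsilon\,\|u^n-f\|.$$
This proves (8) for all $n$. Finally, by (5),
$$\|f^n-f\|=\|\chi(u^n-f)\|\le C\rho\,b^n\varepsilon^{n+1},$$
which tends to $0$ because $b\varepsilon\le\frac12$. The iterates depend only on $\chi$ and on $S_{11}[f]|_\Lambda$, so these data determine $f$. $\blacksquare$

**Remark.** If the constants were allowed to depend on the support radius $L$ of $\chi$, Lemma 1 could be omitted. The integrand of $W_m$ vanishes unless all $|t_j|\le2L$, so (5) alone gives Lemma 2 with an extra factor $(2L)^m/m!$. That would be weaker than Novikov's theorem, because $\rho$ does not control $L$. Indeed, if $\chi$ is one of his cutoffs, then so is $(1-\delta)\chi+\delta\chi(\cdot/N)$ for $N>1$ and $0<\delta<1$. Its support is $N$ times as wide, while its norm tends to that of $\chi$ as $\delta\to0$. Lemma 1 provides the uniformity in $L$.
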